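\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cN}{\mathcal N}
\newcommand{\hH}{\widehat H}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fr}{frac}

\begin{document}
\title[Spectral gaps of the mosaic model]{The Dry Ten Martini Problem and Gap Estimates for the Mosaic Almost Mathieu Operator}
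\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which spectral gaps of the mosaic almost Mathieu operator are open, for every irrational frequency, every nonzero coupling, every mosaic period $\kappa$ and every $\kappa$-periodic background. Without a background, exactly $\kappa-1$ gaps are collapsed. The spectrum is always a Cantor set. For frequencies of bounded type we bound the gap lengths from below, uniformly across the mobility edges. The bound is exponential in the label, at a rate set by the effective coupling, with only a polynomial loss. A slightly weaker bound holds for almost every frequency. The estimates rest on a Chambers-type formula at irrational frequency. They also give a polynomial lower bound for all gaps of the critical almost Mathieu operator with frequency of bounded type.
\end{abstract}

\maketitle

\noindent Keywords: Cantor spectrum; Dry Ten Martini Problem; Mobility edge; Aubry duality.

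\section{Introduction}

Let $\kappa\ge2$ be an integer and let $W:\Z\to\R$ be $\kappa$-periodic. This paper concerns the operators on $\ell^2(\Z)$ given by
\begin{equation}\label{mosaic}
[\mathcal H_\theta u](n)=u(n+1)+u(n-1)+\big(W(n)+v(\theta,n)\big)u(n),
\end{equation}
where $\theta\in\T=\R/\Z$, $\alpha$ is irrational, and
\[
v(\theta,n)=\begin{cases}2\lambda\cos2\pi(\theta+n\alpha),&n\equiv0\bmod\kappa,\\0,&\text{otherwise}.\end{cases}
\]
For $W=0$ this is the \emph{mosaic almost Mathieu operator}. The spectrum $\Sigma$ and the integrated density of states (IDS) $\cN$ do not depend on $\theta$. On a spectral gap, $\cN$ takes a value in the set of labels
\[
\Gamma=(\alpha\Z+\kappa^{-1}\Z)\cap(0,1).
\]
For $\gamma\in\Gamma$ the set $I_\gamma=\cN^{-1}(\gamma)$ is a nonempty compact interval. The gap with label $\gamma$ is \emph{open} if $|I_\gamma|>0$, and \emph{collapsed} otherwise.

\subsection{History and main results}

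For the almost Mathieu operator (AMO)
\[
[H_{\mu,\omega,\theta}u](n)=u(n+1)+u(n-1)+2\mu\cos2\pi(\theta+n\omega)\,u(n),
\]
the Ten Martini Problem asks for Cantor spectrum, and its dry version asks that all gaps be open. The first was solved by Avila and Jitomirskaya \cite{AJ09}, after work of Choi--Elliott--Yui \cite{CEY}, Puig \cite{Puig} and others. The second was solved for $|\mu|\ne1$ by Avila--Jitomirskaya \cite{AJ10} at Diophantine frequencies and by Avila--You--Zhou \cite{AYZ} at all irrational frequencies. Borgnia and Faust \cite{BF} recently settled the critical case $|\mu|=1$. Extensions to noncritical Type I energies are given in \cite{LXZ,Ge}.

The mosaic model was proposed in \cite{PRL}, and its mobility edges were established in \cite{WXYZZ}. For $\kappa=2$ and $W=0$, He, Shan and Wang \cite{HSW} proved that $\Sigma$ is a Cantor set when $\alpha$ is Diophantine and $\lambda\neq0$. They showed that the gap with label $\frac12$ is collapsed, and left open whether all the others are open. Our first result answers this question and removes the Diophantine condition.

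\begin{theorem}\label{main1}
Let $\alpha$ be irrational and $\lambda\ne0$.
\begin{enumerate}
\item Every gap with label $\gamma\in\Gamma\setminus\kappa^{-1}\Z$ is open.
\item For $1\le j\le\kappa-1$, the gap with label $j/\kappa$ is open if and only if it is open for the periodic operator obtained by setting $\lambda=0$.
\end{enumerate}
In particular, $\Sigma$ is a Cantor set. If $W=0$, the collapsed gaps are exactly the points $2\cos(\pi j/\kappa)$, $1\le j\le\kappa-1$.
\end{theorem}

We next ask how large the gaps are. Let $J$ be the restriction of $\mathcal H_\theta$ to $\{1,\dots,\kappa-1\}$ and put
\[
a(E)=\det(E-J).
\]
For $\kappa=2$ and $W=0$ we have $a(E)=E$. At energy $E$ the mosaic operator behaves like an AMO with coupling $\lambda a(E)$, and the mobility edges are the solutions of $|\lambda a(E)|=1$. Write $\|x\|_\T=\dist(x,\Z)$, and recall that $\alpha$ is of \emph{bounded type} if $\inf_{n\ge1}n\|n\alpha\|_\T>0$.

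\begin{theorem}\label{main2}
Let $\alpha$ be of bounded type and $\lambda\neq0$. There are $C=C(\alpha,\kappa)$ and $c=c(\kappa,\lambda,W)>0$ such that, for every label $\gamma\in\Gamma\cap(k\alpha+\kappa^{-1}\Z)$ with $k\ne0$ and every $E\in I_\gamma$,
\[
|I_\gamma|\ge c\,(|k|+2)^{-C}\exp\Big(-|k|\,\big|\ln|\lambda a(E)|\big|\Big).
\]
For almost every $\alpha$ and every $\varepsilon>0$, the same holds with $(|k|+2)^{-C}$ replaced by $\exp(-C\ln^{1+\varepsilon}(|k|+2))$, where $C=C(\alpha,\kappa,\varepsilon)$.
\end{theorem}

Thus, for bounded type, the gaps within distance $O(\ln|k|/|k|)$ of a mobility edge are polynomially large. Theorem \ref{main2} comes from an estimate for the AMO. Let $G_k(\mu)$ be the gap of $H_{\mu,\omega,\theta}$ on which the IDS equals the fractional part $\fr(k\omega)$.

\begin{theorem}\label{main3}
Let $\omega$ be of bounded type. There is $C=C(\omega)$ such that
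\[
|G_k(\mu)|\ge(|k|+2)^{-C}\mu^{|k|}\qquad\text{for all }k\ne0\text{ and all }0<\mu\le1.
\]
For almost every $\omega$ and every $\varepsilon>0$, the same holds with $(|k|+2)^{-C}$ replaced by $\exp(-C\ln^{1+\varepsilon}(|k|+2))$, where $C=C(\omega,\varepsilon)$.
\end{theorem}

For a fixed $\mu<1$ and Diophantine $\omega$, exponential bounds were proved by Leguil--You--Zhao--Zhou \cite{LYZZ}, and the exact exponential rate was found by Ge--You--Zhou \cite{GYZ}. By \cite{GYZ}, the rate in Theorem \ref{main3} cannot be improved. These results do not reach $\mu=1$. There, Krasovsky \cite{Kra} bounded a family of central gaps for special frequencies, while the theorem of \cite{BF} gives no bound on the lengths. We know of no earlier lower bound for all gaps of the critical AMO at a Diophantine frequency.

\begin{remark}
Theorem \ref{main1} is deduced from the AMO theorem of \cite{AYZ,BF} by the decimation in Section \ref{sec:ids}. Most of the new work lies in Theorems \ref{main2} and \ref{main3}. These two theorems carry an arithmetic hypothesis, and we do not obtain them for every Diophantine frequency. We prove no upper bounds on gap lengths.
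\end{remark}

\subsection{Major difficulties}

First, the effective coupling $\lambda a(E)$ moves with the energy and vanishes at $\kappa-1$ points. That the mosaic cocycle is an AMO cocycle in disguise is known from \cite{WXYZZ,HSW}. We turn this into an exact formula for the IDS, which follows individual labels and also decides what happens at the zeros of $a$.

Second, the constants in reducibility theory degenerate at a mobility edge. We replace them by an algebraic identity, which expands certain monic polynomials of the AMO explicitly in Gaussian binomials. It plays the role of Chambers' formula \cite{Ch} at irrational frequency. For bounded type it gives polynomial bounds on transfer matrices, uniformly in $0<\mu\le1$.

Third, the label must be tied to the length of the gap. We cut a dual eigenfunction in half and apply the argument principle to its Fourier series. This works for $\mu\le e^{-1/|k|}$. The remaining couplings are reached with the monotonicity theorem of \cite{BF}.

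\subsection{Outline of the paper}
Section \ref{sec:pre} fixes notation and states the results that we quote. Section \ref{sec:ids} computes the IDS of \eqref{mosaic}. Section \ref{sec:cham} proves the Chambers-type formula and the growth bounds. Section \ref{sec:dual} estimates the gaps below the critical coupling. Section \ref{sec:proof} proves the three theorems.

\section{Preliminaries}\label{sec:pre}

The standard facts in the first two subsections can be found in \cite{DF} and \cite{AJ10}. Throughout, $\omega$ is a fixed irrational real number and $q=e^{2\pi i\omega}$.

\subsection{The almost Mathieu operator}
Let $\Sigma_\mu$ and $N_\mu$ be the spectrum and the IDS of $H_{\mu,\omega,\theta}$. Both $N_\mu$ and $\cN$ are continuous, and the measures $dN_\mu$ and $d\cN$ have supports $\Sigma_\mu$ and $\Sigma$. We have
\begin{equation}\label{sym}
N_{-\mu}=N_\mu,\qquad N_\mu(-x)=1-N_\mu(x),\qquad N_\mu(x)=N_{1/\mu}(x/\mu)\quad(\mu>0).
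\end{equation}
The last identity is Aubry duality. By the min-max principle,
\begin{equation}\label{minmax}
N_\mu(x-2|\mu-\mu'|)\le N_{\mu'}(x)\le N_\mu(x+2|\mu-\mu'|).
\end{equation}

\subsection{Cocycle, Lyapunov exponent and rotation number}
Put
\[
A^E(\theta)=\begin{pmatrix}E-2\mu\cos2\pi\theta&-1\\1&0\end{pmatrix},\qquad A^E_n(\theta)=A^E(\theta+(n-1)\omega)\cdots A^E(\theta).
\]
The Lyapunov exponent and the Thouless formula are
\begin{equation}\label{thouless}
0\le L_\mu(E)=\inf_{n\ge1}\frac1n\int_\T\ln\|A_n^E\|\,d\theta=\int\ln|E-x|\,dN_\mu(x),\qquad E\in\C.
\end{equation}
For real $E$ the fibered rotation number $\rho$ satisfies $N_\mu(E)=1-2\rho$. Hence $2\rho\equiv-k\omega\bmod1$ on the closure of $G_k(\mu)$.

Let $B:\R\to\mathrm{GL}(2,\R)$ be continuous, with $B(\theta+1)=\pm B(\theta)$. Its \emph{degree} $d$ is the number of half-turns made by its first column over $[0,1]$. Up to sign, $d$ is also the number of half-turns made by its first row. Put $\widetilde A(\theta)=B(\theta+\omega)^{-1}A^E(\theta)B(\theta)$, and let $\sigma\in\{1,-1\}$. We use two facts.
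\begin{itemize}
\item[(R1)] If $\det B=1$ and $\widetilde A=\sigma\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ is constant, then $\rho\equiv\frac{d\omega}2+\frac{1-\sigma}4\bmod1$.
\item[(R2)] If $\sup_\theta\|\widetilde A(\theta)-\sigma\,\mathrm{id}\|\le\epsilon$, then $\|2\rho\pm d\omega\|_\T\le C\epsilon$ for one choice of sign, with $C$ absolute.
\end{itemize}

\subsection{Open gaps and reducibility}

\begin{theorem}[Borgnia--Faust \cite{BF}; see \cite{AYZ} for openness when $\mu\ne1$]\label{BF}
For every irrational $\omega$, every $\mu>0$ and every $k\ne0$, the gap $G_k(\mu)$ is open. Its height
\[
\eta_k(\mu)=\max_{E\in G_k(\mu)}L_\mu(E)
\]
is a nondecreasing function of $\mu>0$.
\end{theorem}

\begin{theorem}[\cite{AJ10}, {\cite[Proposition 5.5]{LYZZ}}]\label{red}
Let $\omega$ be Diophantine, $0<\mu<1$, and let $E$ be an endpoint of $G_k(\mu)$. There is an analytic $B:\T\to\mathrm{PSL}(2,\R)$ such that $B(\theta+\omega)^{-1}A^E(\theta)B(\theta)=\pm\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ for a constant $c$.
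\end{theorem}

We use only the existence of $B$, and no bound on it.

\subsection{Sudler products and Gaussian binomials}
For $n\in\Z$ and $j\ge0$ put
\[
\qb nj=\prod_{i=1}^j\frac{1-q^{-(n-i+1)}}{1-q^{-i}},\qquad P_j=\prod_{i=1}^j|2\sin\pi i\omega|.
\]
For $n\ge0$ put $M_n=\max_{0\le j\le m\le n}\big|\qb mj\big|$. If $0\le j\le m$, then $\big|\qb mj\big|=P_m/(P_jP_{m-j})$. If $0\le m<j$, then $\qb mj=0$. For all $m,j\ge0$ we have $\big|\qb{-m-1}j\big|=\big|\qb{m+j}j\big|$. The $q$-binomial theorem reads
\begin{equation}\label{qbin}
\prod_{i=0}^{r-1}(1+q^{-i}z)=\sum_{l=0}^rq^{-l(l-1)/2}\qb rl z^l,\qquad
\prod_{i=0}^{r-1}\frac1{1-q^{-i}z}=\sum_{l\ge0}\qb{r+l-1}lz^l.
\end{equation}

For $s\ge1$ we consider the condition
\begin{equation}\tag{$\mathrm S_s$}\label{S}
\omega\text{ is Diophantine and }|\ln P_n|=O(\ln^sn)\text{ as }n\to\infty.
\end{equation}

\begin{theorem}[Lubinsky \cite{Lub}]\label{lub}
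Every $\omega$ of bounded type satisfies \eqref{S} with $s=1$. Almost every $\omega$ satisfies \eqref{S} for every $s>1$.
\end{theorem}

Under \eqref{S} we write
\begin{equation}\label{Lam}
\Lambda(x)=\exp\big(C\ln^s(|x|+2)\big),
\end{equation}
where $C$ depends only on $\omega$ and $s$ and may change from line to line. Fixed powers of $\Lambda(x)$, the product $x\Lambda(x)$, and $\Lambda(x^2)$ are all bounded by functions of this form. We have $M_n\le\Lambda(n)$. Moreover, if $R\subset[-n,n]$ is a run of consecutive nonzero integers, then
\begin{equation}\label{run}
\prod_{i\in R}|2\sin\pi i\omega|\ge\Lambda(n)^{-1},
\end{equation}
because this product is a quotient of two of the $P_j$.

\begin{lemma}\label{interp}
Assume \eqref{S}. Let $f$ be a polynomial of degree at most $n$, and let $|z_0|=1$. Then each coefficient of $f$ has modulus at most $\Lambda(n)\max_{0\le j\le n}|f(z_0q^j)|$.
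\end{lemma}

\begin{proof}
The $j$th Lagrange polynomial is $\prod_{i\ne j}(z-z_0q^i)/(z_0q^j-z_0q^i)$. Its denominator has modulus $P_jP_{n-j}$. Apply \eqref{qbin} to the factors with $i<j$ and to those with $i>j$. The moduli of the coefficients of the numerator then sum to at most $(n+1)^2M_n^2$.
\end{proof}

\section{Integrated density of states of the mosaic operator}\label{sec:ids}

In this section $\omega=\kappa\alpha$ is an arbitrary irrational number. The zeros $\xi_1<\dots<\xi_{\kappa-1}$ of $a$ are real and simple. Put $\xi_0=-\infty$ and $\xi_\kappa=+\infty$. With $g=(E-J)^{-1}$, the polynomial
\[
\Delta(E)=a(E)\big(E-W(0)-g_{11}-g_{\kappa-1,\kappa-1}\big)
\]
is the Floquet discriminant of the periodic operator with potential $W$. Set
\[
\mu(E)=|\lambda a(E)|,\qquad x(E)=\sgn(a(E))\,\Delta(E).
\]

\begin{proposition}\label{ids}
For every real $\lambda$ and $0\le j\le\kappa-1$,
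\begin{equation}\label{idsf}
\kappa\,\cN(E)=j+N_{\mu(E)}(x(E)),\qquad\xi_j<E<\xi_{j+1}.
\end{equation}
Moreover, $\kappa\,\cN(\xi_j)=j$ for $1\le j\le\kappa-1$.
\end{proposition}

\begin{proof}
The restriction of $\mathcal H_\theta$ to $\Z\setminus\kappa\Z$ is a direct sum of copies of $J$. Eliminate these sites from $\mathcal H_\theta-E$. Since $g_{1,\kappa-1}=1/a(E)$, the Schur complement on $\ell^2(\kappa\Z)\cong\ell^2(\Z)$ is
\[
S=a(E)^{-1}\big(H_{\lambda a(E),\omega,\theta}-\Delta(E)\big).
\]
Now do the same on $[0,\kappa m-1]$. The Schur complement differs from $S|_{[0,m-1]}$ in one diagonal entry. Each of the $m$ copies of $J-E$ has $j$ negative eigenvalues. By additivity of inertia, the number of negative eigenvalues of $(\mathcal H_\theta-E)|_{[0,\kappa m-1]}$ equals $jm+O(1)$ plus the corresponding number for $S|_{[0,m-1]}$.

Divide by $m$ and let $m\to\infty$. The last term tends to $N_{\lambda a(E)}(\Delta(E))$ if $a(E)>0$, and to $1-N_{\lambda a(E)}(\Delta(E))$ if $a(E)<0$. With \eqref{sym} this gives \eqref{idsf}. Hence $\kappa\cN\le j$ to the left of $\xi_j$ and $\kappa\cN\ge j$ to its right. The last claim follows by continuity.
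\end{proof}

\begin{lemma}\label{transfer}
Let $\lambda\ne0$ and $\gamma\in\Gamma\cap(k\alpha+\kappa^{-1}\Z)$ with $k\ne0$. For every $E\in I_\gamma$ we have $\mu(E)>0$ and
\[
|I_\gamma|\ge c\,|G_k(\mu(E))|,
\]
where $c=c(\kappa,\lambda,W)>0$.
\end{lemma}

\begin{proof}
Write $\kappa\gamma=j+\fr(k\omega)$. By Proposition \ref{ids}, the interval $I_\gamma=[E_1,E_2]$ lies in $(\xi_j,\xi_{j+1})$, so $\mu(E)>0$. Let $G_k(\mu(E))=(x_-,x_+)$.

If $\xi_j<E'<E_1$, then $N_{\mu(E')}(x(E'))<\fr(k\omega)$. By \eqref{minmax},
\[
x(E')-2|\mu(E')-\mu(E)|<x_-.
\]
In the same way, $x(E'')+2|\mu(E'')-\mu(E)|>x_+$ for $E_2<E''<\xi_{j+1}$. Let $E'\to E_1$ and $E''\to E_2$, and subtract. We obtain
\[
x_+-x_-\le\big(\max|\Delta'|+2\max|\lambda a'|\big)(E_2-E_1),
\]
with the maxima taken over $|E|\le2+\|W\|_\infty+2|\lambda|$.
\end{proof}

The labels $j/\kappa$ depend on the top of the AMO spectrum, $b(\mu)=\max\Sigma_\mu=-\min\Sigma_\mu$.

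\begin{lemma}\label{top}
We have $b(\mu)\ge2$ for all $\mu$, and $b(\mu)=2+O(\mu^2)$ as $\mu\to0$.
\end{lemma}

\begin{proof}
For the first claim, test $H_{\mu,\omega,\theta}$ on the indicator function of a long interval. For the second, put $\beta=(1-\cos2\pi\omega)^{-1}$ and $f_n=1+\mu\beta\cos2\pi(\theta+n\omega)$. For small $\mu$ we have $f_n\ge\frac12$ and
\[
[H_{\mu,\omega,\theta}f](n)=2f_n+2\mu^2\beta\cos^22\pi(\theta+n\omega)\le(2+4\beta\mu^2)f_n.
\]
The inequality $2|u_nu_{n+1}|\le\frac{f_{n+1}}{f_n}|u_n|^2+\frac{f_n}{f_{n+1}}|u_{n+1}|^2$ now gives $H_{\mu,\omega,\theta}\le2+4\beta\mu^2$.
\end{proof}

\section{A Chambers-type formula and growth of transfer matrices}\label{sec:cham}

We treat the AMO and its dual together. Fix $0<t_1,t_2\le1$ and let
\[
h=t_1(U+U^{-1})+t_2(V+V^{-1}),\quad[Uu](n)=u(n+1),\quad[Vu](n)=e^{2\pi i(\theta+n\omega)}u(n).
\]
Then $UV=qVU$. Put $Z=U^{-1}V$, so that $UZ=qZU$, and define the commuting elements
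\[
f_i=t_1+t_2q^iZ,\qquad g_i=t_1+t_2q^{-i}Z^{-1}.
\]
They satisfy
\begin{equation}\label{chiral}
h=f_1U+g_0U^{-1},\qquad Uf_i=f_{i+1}U,\qquad Ug_i=g_{i+1}U.
\end{equation}
This is the chiral form of the operator, as in \cite{BJK}. Define monic polynomials by $\chi_{-1}=0$, $\chi_0=1$ and
\[
\chi_{n+1}(E)=E\chi_n(E)-\beta_n\chi_{n-1}(E),\qquad\beta_n=(t_1^2-t_2^2q^n)(1-q^{-n}).
\]
Note that $\beta_0=0$ and $\beta_{-n}=\overline{\beta_n}$. For $t_1=t_2=1$, the $\chi_n$ are the half-line polynomials used by Qu and Wang \cite{QW}, who also express other solutions of the chiral equation through them by triangular matrices. The expansion \eqref{R} below is of that kind. The additional ingredient here is a closed formula for the operator $\chi_n(h)$, which bounds $\chi_n$ on the whole spectrum.

We work in the ring of formal series $\sum_{m\le m_0}p_m(V)U^m$, where the $p_m$ are Laurent polynomials and $UV=qVU$. Since $Z$ has degree $-1$ in $U$, each $f_i$ is invertible in this ring. Put
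\[
\mathsf F_r=\begin{cases}f_1\cdots f_r,&r\ge0,\\(f_{r+1}\cdots f_0)^{-1},&r<0,\end{cases}\qquad\mathsf G_j=g_0g_{-1}\cdots g_{1-j}\quad(j\ge0),
\]
with empty products equal to $1$. For $n\in\Z$ define
\begin{equation}\label{Tn}
T_n=\sum_{j\ge0}\qb nj\,\mathsf F_{n-j}\,\mathsf G_j\,U^{n-2j}.
\end{equation}
The $j$th term has degree at most $n-j$ in $U$, so the series is well defined. For $n\ge0$ it is a finite sum, and $T_0=1$.

\begin{proposition}[Chambers-type formula]\label{cham}
For every $n\in\Z$,
\begin{equation}\label{rec}
T_nh=T_{n+1}+\beta_nT_{n-1}.
\end{equation}
In particular, $\chi_n(h)=T_n$ for $n\ge0$.
\end{proposition}

\begin{proof}
By \eqref{chiral}, $U^mh=f_{m+1}U^{m+1}+g_mU^{m-1}$. We compare the series in $Z$ that multiply $U^{n+1-2j}$ on the two sides of \eqref{rec}. For $j=0$ the claim is $\mathsf F_nf_{n+1}=\mathsf F_{n+1}$, which holds by definition. For $j\ge1$, after removing the common factor $\mathsf F_{n-j}\mathsf G_{j-1}$, it is
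\begin{equation}\label{need}
\begin{split}
\qb nj f_{n-2j+1}g_{1-j}&+\qb n{j-1}f_{n-j+1}g_{n-2j+2}\\
&=\qb{n+1}jf_{n-j+1}g_{1-j}+\beta_n\qb{n-1}{j-1}.
\end{split}
\end{equation}
Put $x=q^{-j}$, $y=q^{-(n-j+1)}$, $X=t_2q^{n-j+1}Z$ and $Y=t_2q^{j-1}Z^{-1}$. Then $XY=t_2^2q^n$ and
\[
f_{n-j+1}=t_1+X,\quad f_{n-2j+1}=t_1+xX,\quad g_{1-j}=t_1+Y,\quad g_{n-2j+2}=t_1+yY.
\]
With $\nu=\qb n{j-1}/(1-x)$, the definition of the binomials gives
\begin{gather*}
\qb nj=\nu(1-y),\qquad\qb n{j-1}=\nu(1-x),\qquad\qb{n+1}j=\nu(1-xy),\\
(1-q^{-n})\qb{n-1}{j-1}=\nu(1-x)(1-y).
\end{gather*}
So \eqref{need} follows from
\begin{multline*}
(1-y)(t_1+xX)(t_1+Y)+(1-x)(t_1+X)(t_1+yY)\\
=(1-xy)(t_1+X)(t_1+Y)+(1-x)(1-y)(t_1^2-XY).
\end{multline*}
On both sides, the coefficients of $t_1^2$, $t_1X$, $t_1Y$ and $XY$ are $2-x-y$, $1-xy$, $1-xy$ and $x+y-2xy$. This proves \eqref{rec}. The last claim follows by induction from $T_0=1$ and $\beta_0=0$.
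\end{proof}

\begin{theorem}\label{det}
Let $\omega$ be irrational, $0<t_1,t_2\le1$, and let $E$ lie in the spectrum of $h$. For every $\theta$ and every interval $I\subset\Z$ with $n$ points,
\[
|\det(E-h|_I)|\le(n+1)^6M_n^6.
\]
\end{theorem}

\begin{proof}
The operator $Z$ is unitary. By \eqref{qbin}, the operators $\mathsf F_r$ and $\mathsf G_r$ have norm at most $(r+1)M_r$ for $r\ge0$. Proposition \ref{cham} and the spectral theorem give
\begin{equation}\label{chibound}
|\chi_m(E)|\le\|T_m\|\le(m+1)^3M_m^3.
\end{equation}
Now consider the formal series
\begin{equation}\label{R}
R=\sum_{m\ge0}\overline{\chi_m(E)}\,T_{-m-1}=\sum_{n\ge0}r_n(V)U^{-n-1}.
\end{equation}
By \eqref{rec}, $T_{-m-1}h=T_{-m}+\overline{\beta_{m+1}}\,T_{-m-2}$. Since $E$ is real, the recurrence for $\chi_m$ yields $R(h-E)=T_0=1$. Comparing powers of $U$, we find $t_1r_0=1$ and
\[
t_1r_n=\big(E-t_2(q^{-n}V+q^nV^{-1})\big)r_{n-1}-t_1r_{n-2}\quad(n\ge1),\qquad r_{-1}=0.
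\]
This is the recurrence for tridiagonal determinants, so
\[
t_1^{n+1}r_n(e^{2\pi i\theta})=\det(E-h|_{[-n,-1]}).
\]

Expand the $j$th term of $T_{-m-1}$ by \eqref{qbin}. Take the power $Z^l$ from $\mathsf F_{-m-1-j}$ and the power $Z^{-i}$ from $\mathsf G_j$, where $l\ge0$ and $0\le i\le j$. The result is a monomial of degree $-(m+1+2j+l-i)$ in $U$. Its coefficient has modulus
\[
\left|\qb{m+j}j\qb{m+j+l}l\qb ji\right|\,t_1^{-(m+1+l+i)}\,t_2^{\,l+i}.
\]
It contributes to $r_n$ only if $n=m+2j+l-i$. In that case $m+j+l\le n$, and multiplication by $t_1^{n+1}$ leaves the factor $t_1^{2(j-i)}t_2^{l+i}\le1$. There are at most $(n+1)^3$ choices of $(m,j,l)$, and they determine $i$. Hence
\[
|\det(E-h|_{[-n,-1]})|\le(n+1)^3M_n^3\max_{m\le n}|\chi_m(E)|.
\]
Combine this with \eqref{chibound}. Any other interval is covered by changing $\theta$.
\end{proof}

\begin{corollary}\label{growth}
Assume \eqref{S} and let $0<\mu\le1$.
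\begin{enumerate}
\item If $E\in\Sigma_\mu$, then $\|A_n^E(\theta)\|\le\Lambda(n)$ for all $n\ge0$ and $\theta\in\T$.
\item If $z\in\C$, $0<\eta\le1$ and $L_\mu(z)\ge\eta$, then $\dist(z,\Sigma_\mu)\ge\Lambda(1/\eta)^{-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The entries of $A_n^E$ are, up to sign, the determinants of Theorem \ref{det} with $(t_1,t_2)=(1,\mu)$. This gives (1).

For (2), let $E\in\Sigma_\mu$ and $K_n=\max_{m\le n}\sup_\theta\|A^E_m(\theta)\|$. Expanding the product $A_n^z$ in powers of $z-E$ gives $\|A_n^z\|\le K_n(1+K_n|z-E|)^n$. If $|z-E|\le(nK_n)^{-1}$, then
\[
L_\mu(z)\le\frac{1+\ln K_n}n\le Cn^{-1/2}.
\]
Take the least $n$ with $Cn^{-1/2}<\eta$. Then $|z-E|>(nK_n)^{-1}\ge\Lambda(1/\eta)^{-1}$.
\end{proof}

\begin{remark}
For $\omega$ of bounded type, (2) gives $L_\mu(E+i\epsilon)\le C\epsilon^c$ for $E\in\Sigma_\mu$ and small $\epsilon$. By \eqref{thouless}, $\frac{\ln2}2\big(N_\mu(E+\epsilon)-N_\mu(E-\epsilon)\big)\le L_\mu(E+i\epsilon)$. So $N_\mu$ is H\"older continuous, uniformly in $0<\mu\le1$. In particular, $\Sigma_1$ has positive Hausdorff dimension. For almost every $\omega$, positivity of this dimension is proved in \cite{QW}.
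\end{remark}

\section{Aubry duality and gap estimates}\label{sec:dual}

In this section we assume \eqref{S} and fix $0<\mu<1$ and $k\ne0$. We write $G_k(\mu)=(E_-,E_+)$, $w=E_+-E_-$ and $\LL=\Z+k/2$. No constant depends on $\mu$ or $k$.

\subsection{Dual eigenfunctions at the gap edges}
For $\sigma\in\{1,-1\}$ define the dual operator on $\ell^2(\LL)$ by
\[
[\hH\phi]_n=\mu(\phi_{n+1}+\phi_{n-1})+2\sigma\cos(2\pi n\omega)\phi_n.
\]
It is the operator $h$ with $(t_1,t_2)=(\mu,1)$ at a particular phase. By \eqref{sym} its spectrum is $\Sigma_\mu$. If $F(\theta)=\sum_{n\in\LL}\phi_ne^{2\pi in\theta}$, then
\begin{equation}\label{fourier}
\sum_{n\in\LL}[(\hH-E)\phi]_ne^{2\pi in\theta}=\sigma F(\theta+\omega)+\sigma F(\theta-\omega)+(2\mu\cos2\pi\theta-E)F(\theta).
\end{equation}
The eigenvalues of $\hH$ are simple, and $\hH$ is real and commutes with $n\mapsto-n$. So each eigenfunction can be chosen real, and it is even or odd. Define its \emph{first index} $n_*$ as follows. If $k$ is odd, $n_*=\frac12$. If $k$ is even, $n_*=0$ for an even function and $n_*=1$ for an odd one.

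\begin{lemma}\label{edges}
There is a choice of $\sigma$ for which both $E_-$ and $E_+$ are eigenvalues of $\hH$. One of the two eigenfunctions is even and the other is odd.
\end{lemma}

\begin{proof}
Apply Theorem \ref{red} at $E_\pm$, and lift $B$ to a map $\R\to\mathrm{SL}(2,\R)$. The rotation number is the same at both endpoints. By (R1), the degree is $-k$ in both cases, and the sign $\sigma$ of the parabolic matrix is the same. The upper left entry $F$ of $B$ is analytic and not identically zero. It satisfies $F(\theta+1)=(-1)^kF(\theta)$ and makes the right side of \eqref{fourier} vanish. Its Fourier coefficients form the required eigenfunction.

Suppose that the two eigenfunctions have the same parity. Choose $f\ne0$ in their span with $f_{n_*}=0$. Then $g_n=\sgn(n)f_n$ has the opposite parity, and $\|g\|=\|f\|$. Let $e=(E_-+E_+)/2$. Since $f$ vanishes for $|n|\le n_*$, we have $|[(\hH-e)g]_n|\le|[(\hH-e)f]_n|$ for every $n$. Hence
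\[
\|(\hH-e)g\|\le\|(\hH-e)f\|=\tfrac w2\|g\|.
\]
As $\dist(e,\Sigma_\mu)=w/2$, the vector $g$ lies in the span of the two eigenfunctions. This contradicts its parity.
\end{proof}

We fix this $\sigma$. Let $E\in\{E_-,E_+\}$, and let $\phi$ be the corresponding real eigenfunction. Normalize it so that
\[
\|\phi\|_\infty=1=|\phi_{n_0}|,\qquad n_0\ge0.
\]
For an interval $I\subset\LL$ put $D_I=\det(E-\hH|_I)$, with $D_\varnothing=1$. By Theorem \ref{det}, $|D_I|\le\Lambda(\#I)$. For $m\in I=[i,j]$, Cramer's rule gives
\begin{equation}\label{poisson}
D_I\,\phi_m=\mu^{m-i+1}D_{[m+1,j]}\,\phi_{i-1}+\mu^{j-m+1}D_{[i,m-1]}\,\phi_{j+1}.
\end{equation}
The next lemma is Jitomirskaya's interpolation argument \cite{Jit}, with Theorem \ref{det} in place of the usual subexponential bounds.

\begin{lemma}\label{decay}
Let $r\ge1$ be an integer, and let $n\in\LL$ satisfy $n\ge4r$ and $|n-n_0|\ge7r$. Then $|\phi_n|\le\Lambda(n+n_0)\,\mu^r$.
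\end{lemma}

\begin{proof}
Let $\mathcal C=\{n_0+1,\dots,n_0+2r+1\}\cup\{n-3r,\dots,n+3r\}$. This set consists of $8r+2$ distinct positive elements of $\LL$. For $c\in\mathcal C$ put $I(c)=[c-4r,c+4r]$. Apply \eqref{poisson} with $m=n_0$ if $c$ is in the first part of $\mathcal C$, and with $m=n$ if it is in the second. In both cases $m$ is at distance at least $r$ from the ends of $I(c)$. Since $|\phi_n|\le1=|\phi_{n_0}|$,
\begin{equation}\label{small}
|D_{I(c)}|\,|\phi_n|\le\Lambda(r)\mu^r,\qquad c\in\mathcal C.
\end{equation}

The determinant $D_{I(c)}$ is an even trigonometric polynomial in $c\omega$ of degree $8r+1$, with top coefficient $\pm1$. It is therefore a polynomial in $y_c=2\cos2\pi c\omega$ of degree $8r+1$ with leading coefficient $\pm1$. Lagrange's formula for the leading coefficient gives
\[
1\le\sum_{c\in\mathcal C}\frac{|D_{I(c)}|}{\prod_{c'\in\mathcal C\setminus\{c\}}|y_c-y_{c'}|}.
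\]
Here $|y_c-y_{c'}|=|2\sin\pi(c-c')\omega|\,|2\sin\pi(c+c')\omega|$. For fixed $c$, the numbers $c-c'$ and $c+c'$ form at most six runs of consecutive nonzero integers of size $O(n+n_0)$. By \eqref{run}, each denominator is at least $\Lambda(n+n_0)^{-1}$. Now use \eqref{small}.
\end{proof}

\subsection{The label as a winding number}
Building a conjugacy from an approximate dual eigenfunction is a device from \cite{Puig,AJ10}. We apply it to a function supported on the positive half-line. The argument principle then bounds the degree of the conjugacy from below.

\begin{lemma}\label{wind}
There is a function $\Lambda_1$ of the form \eqref{Lam} with the following property. Let $0<n_1\le n_2$ be elements of $\LL$ with $n_2\ge|k|$. Let $\varphi$ be supported in $[n_1,n_2]$, with
\[
\|\varphi\|_\infty=1,\qquad\epsilon:=\|(\hH-E)\varphi\|_{\ell^1}\le\Lambda_1(n_2)^{-1}.
\]
Then $n_1\le|k|/2$.
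\end{lemma}

\begin{proof}
Put $F(\theta)=\sum_n\varphi_ne^{2\pi in\theta}$ and
\[
B(\theta)=\begin{pmatrix}\operatorname{Re}F(\theta)&\operatorname{Im}F(\theta)\\\sigma\operatorname{Re}F(\theta-\omega)&\sigma\operatorname{Im}F(\theta-\omega)\end{pmatrix}.
\]
Then $B(\theta+1)=(-1)^kB(\theta)$, and \eqref{fourier} gives
\begin{equation}\label{almost}
\|A^E(\theta)B(\theta)-\sigma B(\theta+\omega)\|\le\epsilon.
\end{equation}

We first bound $B^{-1}$. Take $\theta_0\in\R$ and a unit vector $\mathbf c\in\R^2$, and let $\tau=|B(\theta_0)\mathbf c|$. By \eqref{almost} and Corollary \ref{growth}(1),
\[
|B(\theta_0+j\omega)\mathbf c|\le\Lambda(n_2)(\tau+\epsilon),\qquad0\le j\le2n_2.
\]
The first component of $B(\theta)\mathbf c$ is $\operatorname{Re}(\zeta F(\theta))$ for some $|\zeta|=1$. Since $n_1>0$, the functions $F$ and $\overline F$ have no frequency in common. So $e^{2\pi in_2\theta}\operatorname{Re}(\zeta F(\theta))$ is a polynomial in $e^{2\pi i\theta}$ of degree at most $2n_2$ with a coefficient of modulus $\frac12$. Lemma \ref{interp} gives $\frac12\le\Lambda(n_2)(\tau+\epsilon)$. If $\Lambda_1$ is large enough, it follows that $\tau\ge\Lambda(n_2)^{-1}$. Thus $B$ is invertible everywhere, and
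\[
\|B(\theta+\omega)^{-1}A^E(\theta)B(\theta)-\sigma\,\mathrm{id}\|\le\Lambda(n_2)\epsilon.
\]

In particular, $F$ has no real zero. It equals $e^{2\pi in_1\theta}$ times a polynomial in $e^{2\pi i\theta}$ of degree at most $n_2-n_1$. By the argument principle, its argument increases by $2\pi\nu$ over $[0,1]$, where $\nu\in\LL$ and $n_1\le\nu\le n_2$. So $B$ has degree $\pm2\nu$. Since $2\rho\equiv-k\omega$, (R2) gives
\[
\|(k\pm2\nu)\omega\|_\T\le\Lambda(n_2)\epsilon
\]
for one choice of sign. The integer $k\pm2\nu$ has modulus at most $3n_2$. If $\Lambda_1$ is large enough, \eqref{run} forces this integer to vanish. Hence $n_1\le\nu=|k|/2$.
\end{proof}

\subsection{The estimate below the critical coupling}

\begin{proposition}\label{sub}
There is $K_0=K_0(\omega,s)$ with the following property. If $K=\max(|k|,K_0)$ and $0<\mu\le e^{-1/K}$, then
\[
|G_k(\mu)|\ge\Lambda(k)^{-1}\mu^{|k|}.
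\]
\end{proposition}

\begin{proof}
For $n_1\le n_2$ in $\LL$, the truncation $\varphi=\phi\,1_{[n_1,n_2]}$ satisfies
\begin{equation}\label{cut}
\|(\hH-E)\varphi\|_{\ell^1}\le\mu\big(|\phi_{n_1-1}|+|\phi_{n_1}|+|\phi_{n_2}|+|\phi_{n_2+1}|\big).
\end{equation}
Also, $\mu^r\le e^{-\sqrt m/30}$ whenever $m\ge K^2$ and $r\ge m/30$. As $m\to\infty$, this bound decays faster than the reciprocal of any function of the form \eqref{Lam}. We choose $K_0$ large enough to use this for $m\ge K_0^2$.

\emph{Step 1: $n_0<K^2$.} Suppose that $n_0\ge K^2$. Choose $n_1,n_2\in\LL$ within distance $1$ of $n_0/2$ and $2n_0$, respectively. Lemma \ref{decay} with $r=\lfloor n_0/20\rfloor$ bounds \eqref{cut} by $\Lambda(n_0)e^{-\sqrt{n_0}/30}\le\Lambda_1(n_2)^{-1}$. Lemma \ref{wind} gives $n_1\le|k|/2\le K/2$. This is impossible, since $n_1\ge K^2/2-1$.

\emph{Step 2: the tail.} For $n\ge2K^2$ we now have $n-n_0\ge n/2$. Lemma \ref{decay} with $r=\lfloor n/14\rfloor$ gives
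\begin{equation}\label{tail}
|\phi_n|\le\Lambda(n)e^{-\sqrt n/30}.
\end{equation}
In particular, $\|\phi\|_{\ell^2}\le CK$.

\emph{Step 3: $\phi$ is not small on $[0,|k|/2]$.} Let $\epsilon_0=\max_{|n|\le|k|/2}|\phi_n|$. We claim that $\epsilon_0\ge\Lambda(K)^{-1}$. We may assume that $\epsilon_0<1$. Take $n_1=|k|/2+1$, and take $n_2\in\LL\cap[2K^2,2K^2+1]$. Then $n_0\in[n_1,n_2]$, so $\|\varphi\|_\infty=1$. Since $|E|\le4$, the eigenvalue equation at $n_1-1$ gives $\mu|\phi_{n_1}|\le7\epsilon_0$. By \eqref{tail}, the right side of \eqref{cut} is at most $8\epsilon_0+\frac12\Lambda_1(n_2)^{-1}$. As $n_1>|k|/2$, Lemma \ref{wind} forces $8\epsilon_0>\frac12\Lambda_1(n_2)^{-1}$. This proves the claim.

\emph{Step 4: the value at the first index.} We have $\mu|\phi_{n_*-1}|\le3|\phi_{n_*}|$. This is clear from parity unless $n_*=0$, and then it follows from the eigenvalue equation at $0$. Formula \eqref{poisson} with $I=[n_*,n-1]$ and $m=n_*$ yields
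\[
\mu^{n-n_*}|\phi_n|\le\Lambda(n)|\phi_{n_*}|,\qquad n\ge n_*.
\]
Together with Step 3, this gives
\begin{equation}\label{first}
|\phi_{n_*}|\ge\Lambda(K)^{-1}\mu^{|k|/2-n_*}.
\end{equation}

\emph{Step 5: the Wronskian.} Steps 1--4 apply to both eigenfunctions of Lemma \ref{edges}. Call the even one $\phi$ and the odd one $\psi$. Their first indices $n_*$ and $n_*'$ satisfy $n_*+n_*'=1$. Summation by parts gives, for every $m\in\LL$,
\[
\mu\,|\phi_m\psi_{m+1}-\phi_{m+1}\psi_m|=w\,\Big|\sum_{n>m}\phi_n\psi_n\Big|\le CK^2w.
\]
Take $m=0$ if $k$ is even, and $m=-\frac12$ if $k$ is odd. The left side is then at least $\mu|\phi_{n_*}\psi_{n_*'}|$. By \eqref{first}, this is at least $\Lambda(K)^{-1}\mu^{|k|}$. Finally, $K\le K_0|k|$, so $\Lambda(K)$ is bounded by a function of the form $\Lambda(k)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main3}]
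We show that \eqref{S} implies
\begin{equation}\label{final}
|G_k(\mu)|\ge\exp\big(-C\ln^{s^2}(|k|+2)\big)\,\mu^{|k|},\qquad0<\mu\le1,\quad k\ne0.
\end{equation}
By Theorem \ref{lub}, this proves both assertions.

Let $\mu_0=e^{-1/K}$, with $K$ as in Proposition \ref{sub}. That proposition gives \eqref{final} for $\mu\le\mu_0$. Since $\mu_0^{|k|}\ge e^{-1}$, it also gives $|G_k(\mu_0)|\ge\Lambda(k)^{-1}$.

We have $\Sigma_{\mu_0}\subset[-4,4]$. So \eqref{thouless} shows that $L_{\mu_0}\ge0$ and $L_{\mu_0}''\le-1/64$ on $G_k(\mu_0)$. At the midpoint of the gap this yields
\[
\eta_k(\mu_0)\ge|G_k(\mu_0)|^2/512\ge\Lambda(k)^{-1}.
\]
Now let $\mu_0\le\mu\le1$. By Theorem \ref{BF}, $\eta_k(\mu)\ge\eta_k(\mu_0)$. Hence some $E\in G_k(\mu)$ has $L_\mu(E)\ge\Lambda(k)^{-1}$. Corollary \ref{growth}(2) gives
\[
|G_k(\mu)|\ge\dist(E,\Sigma_\mu)\ge\Lambda(\Lambda(k))^{-1}\ge\exp\big(-C\ln^{s^2}(|k|+2)\big).
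\]
This proves \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\alpha$ is of bounded type, so is $\omega=\kappa\alpha$. The preimage of a null set under $\alpha\mapsto\kappa\alpha$ is a null set. Thus Theorem \ref{main3} applies to $\omega$ in both cases. For $\mu>1$, \eqref{sym} gives $|G_k(\mu)|=\mu|G_k(1/\mu)|\ge|G_k(1/\mu)|$. The theorem now follows from Lemma \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) follows from Lemma \ref{transfer} and Theorem \ref{BF}.

For (2), fix $1\le j\le\kappa-1$. Let $I=I_{j/\kappa}$, and let $I^0$ be the corresponding interval for $\lambda=0$. By Proposition \ref{ids}, both intervals contain $\xi_j$ and lie in $(\xi_{j-1},\xi_{j+1})$. Let $\varsigma$ be the sign of $a$ on $(\xi_{j-1},\xi_j)$. Since $a$ changes sign at $\xi_j$, \eqref{idsf} shows that for $E\in(\xi_{j-1},\xi_{j+1})\setminus\{\xi_j\}$,
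\[
E\in I\iff\varsigma\Delta(E)\ge b(\mu(E)),\qquad E\in I^0\iff\varsigma\Delta(E)\ge2.
\]
By Lemma \ref{top}, $I\subset I^0$. So $I$ is a point whenever $I^0$ is.

Conversely, suppose that $|I^0|>0$. If $\xi_j$ is interior to $I^0$, then $\varsigma\Delta(\xi_j)>2$. Otherwise $\xi_j$ is an endpoint of an open gap of the periodic operator. In that case Floquet theory gives $\varsigma\Delta(\xi_j)=2$ and $\Delta'(\xi_j)\ne0$. In either case,
\[
\varsigma\Delta(E)-2\ge c|E-\xi_j|
\]
on a one-sided neighborhood of $\xi_j$, for some $c>0$. On the other hand, $a(\xi_j)=0$, so Lemma \ref{top} gives $b(\mu(E))-2=O(|E-\xi_j|^2)$. Hence $I$ contains a one-sided neighborhood of $\xi_j$. This proves (2).

If $W=0$, the periodic operator is the free Laplacian, which has no open gap. The collapsed gaps are then the points $\xi_j=-2\cos(\pi j/\kappa)$, and this is the set in the statement.

Finally, $\Sigma$ is compact and nonempty. It has no isolated point, because it is the support of the atomless measure $d\cN$. Suppose that $\Sigma$ contained an open interval. Then $\cN$ would be strictly increasing on that interval, and would take there a value $\gamma$ in the dense set $\Gamma\setminus\kappa^{-1}\Z$. The interval $I_\gamma$ would be a single point, contrary to (1). Therefore $\Sigma$ is a Cantor set.
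\end{proof}

\end{document}
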